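\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem*{decor}{The Decorrelation Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Chromatic roots of graphs of large girth are dense\\ up to the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sokal conjectured that the chromatic polynomial of a graph of maximum degree $\Delta$ has no real root greater than $\Delta$. We prove that this bound cannot be improved by excluding short cycles, and that the entire interval from $2$ to $\Delta$ is filled with roots. Precisely, for all $\Delta\ge3$ and $g$, the real chromatic roots of graphs with maximum degree at most $\Delta$ and girth at least $g$ are dense in $[2,\Delta]$. We also show that their complex chromatic roots are dense in a region covering all but a vanishing fraction of the disk of radius $\Delta$.
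\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$ and a positive integer $x$, let $P_G(x)$ count the proper colorings of $G$ with $x$ colors. This function, which goes back to Birkhoff \cite{Bi}, is the {\it chromatic polynomial} of $G$, and its real and complex zeros are the {\it chromatic roots} of $G$. Write $\cG(\Delta,g)$ for the family of simple graphs with maximum degree at most $\Delta$ and no cycle of length less than $g$.

At positive integers, sharp bounds on $P_G$ can often be found by studying a random coloring. Fox, He and Manners \cite{FHM} proved Tomescu's conjecture in this way, and Sun, Wang and Zeng \cite{SWZ} recently extended their theorem to any number of colors. Between the integers there is no random coloring to study, and even the sign of $P_G$ is poorly understood. A basic problem is to decide which coloring theorems remain true for a real number of colors. The Five Color Theorem does: Birkhoff and Lewis \cite{BL} showed that planar graphs have no chromatic roots in $[5,\infty)$, and conjectured the same for $[4,\infty)$. Royle \cite{Ro} showed that planar chromatic roots accumulate at $4$, and Perrett and Thomassen \cite{PT} showed that they are dense in an interval ending at $4$.

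For graphs of maximum degree $\Delta$, Sokal \cite{So1} proved that all chromatic roots have modulus $O(\Delta)$, and Bencs and Regts \cite{BR} obtained the bound $4.25\Delta$. Sokal conjectured that there are no real roots greater than $\Delta$, and more generally no roots with real part greater than $\Delta$; see the survey \cite{Ja}. The clique $K_{\Delta+1}$ has a root at $\Delta$, but among integer roots this example is isolated. By Brooks' Theorem \cite{Br}, for $\Delta\ge3$ no other connected graph has the root $\Delta$. By a theorem of Kim \cite{Ki}, the integer roots of graphs in $\cG(\Delta,5)$ are $O(\Delta/\log\Delta)$.

Real roots can exceed the chromatic number, as Woodall \cite{Wo} showed using complete bipartite graphs. With no restriction on degrees, Thomassen \cite{Th} proved that they are dense in $[32/27,\infty)$, and Sokal \cite{So2} proved that chromatic roots are dense in the complex plane. Both constructions use vertices of arbitrarily large degree. To our knowledge, it was not known for any $\Delta\ge3$ whether the real roots of graphs of maximum degree $\Delta$ accumulate at $\Delta$, even if large cliques are allowed.

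We show that they do, and that neither Brooks' Theorem nor Kim's theorem has any analogue for real $x$.

\begin{thm}\label{thm:main}
For all $\Delta\ge3$ and $g\ge3$, the real chromatic roots of the graphs in $\cG(\Delta,g)$ are dense in $[2,\Delta]$.
\end{thm}

If Sokal's conjecture is true, then $[2,\Delta]$ is exactly the closure of the set of real roots $x\ge2$, for every $\Delta\ge3$ and every girth. The same method gives a bounded-degree form of Sokal's density theorem.

\begin{thm}\label{thm:complex}
There is an absolute constant $C$ such that, for all $\Delta$ and $g$, the chromatic roots of the graphs in $\cG(\Delta,g)$ are dense in
\[
\{x\in\mathbb C: |x|<\Delta-C,\ |x|+\re x>C\}.
\]
\end{thm}

The proofs do not construct the graphs. Instead, we show that an interval free of roots forces colorings with a non-integer number of colors to have no long-range order, a statement we call the Decorrelation Lemma. Its proof plays a determinant against the fact that $x$ is not an integer, an idea related to the failure of reflection positivity for the chromatic polynomial \cite{FLS}. The lemma bounds the chromatic polynomial of a random regular graph on the interval. On the negative axis, the growth of this polynomial was found by Bencs and Csikv\'ari \cite{BC}. We carry their growth rate over to the interval by the maximum principle, and it violates our bound precisely when $x<\Delta$.

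Section \ref{sec:decor} contains the Decorrelation Lemma and its application to random regular graphs. In Section \ref{sec:setup}, we write the expected chromatic polynomial as a Gaussian integral and reduce both theorems to finding a contour of integration. Section \ref{sec:opt} solves an optimization problem in two variables, which we use in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Theorem \ref{thm:complex} is proved in Section \ref{sec:complex}.

\section{The Decorrelation Lemma}\label{sec:decor}

Fix $d\ge3$ and $g\ge3$, and let $\cG=\cG(d,g)$. A {\it port} of a graph is a vertex of degree less than $d$. A {\it window} is either a closed interval of positive length in $(2,\infty)\setminus\mathbb Z$, or a closed disk of positive radius in $\{x\notin\mathbb R:|x-1|>1\}$. A window is {\it root-free} if it contains no chromatic root of a graph in $\cG$. In this section and the next, $C$ denotes a constant depending on $d$, $g$ and $x$, which may change from line to line.

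For an $x$-coloring $c$ and vertices $u,v$, let $Y_{uv}=x\mathbf 1[c(u)=c(v)]-1$. If $f$ is a polynomial in these variables, let $\langle f\rangle_G$ be its average over the proper $x$-colorings of $G$. This is a rational function of $x$ with denominator $P_G(x)$, so it makes sense whenever $P_G(x)\ne0$. Identities between such functions need only be checked at large integers. Put
\[
\lambda=\frac{-1}{x-1},\qquad \rho_G(u,v)=\frac{\langle Y_{uv}\rangle_G}{x-1},\qquad W_G=\frac{P_G(x)}{x^{|V|}(1-1/x)^{|E|}}.
\]
Note that $|\rho_G(u,v)|\le1$ at large integers, and that $W_G$ is the average of $\prod_{e\in E}(1+\lambda Y_e)$ over all colorings, proper or not.

Let $\Pi$ be the orthogonal projection onto the vectors in $\mathbb R^x$ with sum zero. As matrices indexed by $(c(u),c(v))$, the function $1+wY_{uv}$ is $x(I-\Pi+w\Pi)$, and the law of $(c(u),c(v))$ is $\frac1x(I-\Pi+\rho_G(u,v)\Pi)$. Multiplying these matrices gives two rules. First, if $G'$ is obtained from $G$ by adding a path with $\ell$ edges from $u$ to $v$, then
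\begin{equation}\label{eq:path}
W_{G'}=W_G\,\langle1+\lambda^\ell Y_{uv}\rangle_G,
\end{equation}
and adding several paths puts one such factor inside the average for each path. Second, in the disjoint union of graphs $G_1,\ldots,G_m$ with marked vertices $u_i,v_i\in V(G_i)$,
\begin{equation}\label{eq:ring}
\Big\langle\prod_{i=1}^m(1+w_iY_{v_iu_{i+1}})\Big\rangle=1+(x-1)\prod_{i=1}^mw_i\rho_{G_i}(u_i,v_i),
\end{equation}
where $u_{m+1}=u_1$ and the $w_i$ are arbitrary.

\begin{lem}\label{lem:bounded}
If $J$ is a root-free window, $G\in\cG$, and $u,v$ are ports of $G$, then $|\rho_G(u,v)|\le|x-1|$ for all $x\in J$.
\end{lem}
\begin{proof}
If $u=v$ then $\rho_G(u,v)=1$. Otherwise let $\tau=\lambda\rho_G(u,v)$, and suppose that $|\tau|>1$ somewhere in $J$. After shrinking $J$, this holds throughout. The positive function $r=\log|\tau|/\log|x-1|$ is not constant on $J$, since otherwise analytic continuation would give $|\tau|>1$ at large integers.

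Join $a$ copies of $G$ in a ring, with an edge from each copy of $v$ to the next copy of $u$, and subdivide one new edge $b\ge g$ times. The result lies in $\cG$, so by (\ref{eq:path}) and (\ref{eq:ring}) the function $(x-1)\tau^a\lambda^b$ never equals $-1$ on $J$. Let $a,b\to\infty$, with $a$ even, $b$ odd, and $b/a$ tending to a number strictly between two values of $r$. These functions then tend to $0$ at one interior point of $J$ and to infinity at another. If $J$ is an interval, they are negative, contradicting the intermediate value theorem. If $J$ is a disk, they omit both $0$ and $-1$, contradicting Montel's theorem.
\end{proof}

\begin{decor}
Let $x$ lie in a root-free window and let $\delta>0$. There is a $K$ such that no $G\in\cG$ has distinct ports $a_1,\ldots,a_K,b_1,\ldots,b_K$ with $|\rho_G(a_i,b_j)|\ge\delta$ for all $i,j$.
\end{decor}
\begin{proof}
Suppose that such graphs exist for all $K$. Fix an even $\ell\ge g$ with $|\lambda|^\ell|x-1|^2\le1/2$. Let $e_1,\ldots,e_m$ be disjoint pairs of ports of a graph $H\in\cG$, and let $w_1,\ldots,w_m\in\{\lambda^k:k\ge\ell\}$. Adding the corresponding paths one at a time keeps the graph in $\cG$. Hence (\ref{eq:path}) and Lemma \ref{lem:bounded} give
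\begin{equation}\label{eq:weak}
\Big\langle\prod_i(1+w_iY_{e_i})\Big\rangle_H=\prod_i(1+\varepsilon_i),\qquad|\varepsilon_i|\le|x-1|^2|w_i|\le\tfrac12.
\end{equation}

First suppose that $x$ is real. Fix $N$ and $\eta>0$. By Lemma \ref{lem:bounded} and the bipartite Ramsey theorem, there are a graph $G\in\cG$, a number $r$ with $\delta\le|r|\le x-1$, and distinct ports $a_1,\ldots,a_N,b_1,\ldots,b_N$ with $|\rho_G(a_i,b_j)-r|\le\eta$ for all $i,j$. Let $H$ consist of $N$ disjoint copies of $G$. Let $e_{ij}$ pair $b_j$ in the $i$-th copy with $a_i$ in the $j$-th copy, and let $M$ be the matrix $(Y_{e_{ij}})$.

Put $s_-=-\lambda^{-\ell}$ and $s_+=-\lambda^{-\ell-1}$, so that $-s_+<s_-<0<s_+$. The Lagrange basis polynomials for the two nodes $s_\pm$ are positive multiples of $1+\lambda^\ell Y$ and $1+\lambda^{\ell+1}Y$. The determinant has degree one in each entry, so we may interpolate it in every entry at these nodes. As the averages (\ref{eq:weak}) are positive, this writes $\langle\det M\rangle_H$ as a convex combination of determinants of matrices with entries $s_\pm$. By Hadamard's inequality,
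\begin{equation}\label{eq:hadamard}
|\langle\det M\rangle_H|\le(s_+\sqrt N)^N.
\end{equation}
On the other hand, applying (\ref{eq:ring}) to each cycle of a permutation $\pi$ gives
\begin{align*}
\langle\det M\rangle_H&=\sum_\pi\operatorname{sgn}(\pi)(x-1)^{\operatorname{cyc}(\pi)}\prod_i\rho_G(a_{\pi^{-1}(i)},b_{\pi(i)})\\
&=r^N(x-1)(x-2)\cdots(x-N)+O_{N,x}(\eta).
\end{align*}
Since $x$ is not an integer, the main term has modulus at least $N!/C^N$. This contradicts (\ref{eq:hadamard}) if we take $N$ large and then $\eta$ small.

Now suppose that $x$ is not real. Let $H$ consist of two copies of $G$, with vertices of the second copy marked by primes, and put $e_i=a_ib_i'$ and $f_i=b_ia_i'$. Taking finite differences in (\ref{eq:weak}), we find that
\[
\Big|\Big\langle\prod_{i\in I}Y_{e_i}\prod_{j\in I'}Y_{f_j}\Big\rangle_H\Big|\le C^{|I|+|I'|}.
\]
By the product Ramsey theorem, we may pass to a subsequence of graphs, and to subfamilies of the $e_i$ and $f_j$ of size tending to infinity, so that for each $p,q$ these averages converge uniformly over $|I|=p$, $|I'|=q$ to a number $m_{pq}$. We have $m_{10}=m_{01}=0$, while (\ref{eq:ring}) gives $|m_{11}|\ge|x-1|\delta^2$. The function
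\[
\mathcal E(z,z')=\sum_{p,q}m_{pq}\frac{z^pz'^q}{p!\,q!}
\]
is entire and of exponential type.

As $\lambda\notin\mathbb R$, there is an $h$ for which $1,\lambda,\ldots,\lambda^h$ positively span $\mathbb C$. Multiplying by high powers of $\lambda$, we see that each $z\in\mathbb C$ is a limit of sums $\sum w_i$ of powers of $\lambda$, with $\max|w_i|\to0$ and $\sum|w_i|$ bounded. The $p$-th elementary symmetric function of the $w_i$ then tends to $z^p/p!$. Put such weights on the $e_i$, and weights approximating $z'$ on the $f_j$. The averages (\ref{eq:weak}) stay bounded away from zero, so $\mathcal E(z,z')\ne0$ by dominated convergence. Thus $\mathcal E$ is the exponential of a linear function. This forces $m_{11}=m_{10}m_{01}=0$, a contradiction.
\end{proof}

For even $n$, let $G_n$ be the random $d$-regular multigraph formed by giving each of $n$ vertices $d$ half-edges and pairing the half-edges uniformly at random. Define
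\[
E_n(x)=\E[P_{G_n}(x)],\qquad B(x)=|x|\,|1-1/x|^{d/2}.
\]

\begin{lem}\label{lem:small}
If $x$ lies in a root-free window, then $\limsup_n|E_n(x)|^{1/n}\le B(x)$.
\end{lem}
\begin{proof}
It suffices to show that $\E|W_{G_n}|\le e^{o(n)}$. Reveal the edges one at a time, each joining a uniform random pair of unused half-edges. Call an edge short if it closes a cycle of length less than $g$, counting loops and double edges. Since
\[
1+\lambda Y=(1-\lambda^{1-g})+\lambda^{1-g}(1+\lambda^gY),
\]
a short edge may be replaced by a linear combination of no edge and a path of length $g$. After $t$ steps, this expresses $W$ for the current multigraph as a sum $\sum_Hc_HW_H$ over graphs $H\in\cG$. Let $Z_t=\sum_H|c_HW_H|$.

A vertex with an unused half-edge is a port of every $H$. By (\ref{eq:path}) and Lemma \ref{lem:bounded}, the next edge $uv$ multiplies the contribution of each $H$ to $Z_t$ by at most $C$. If $uv$ is not short, the factor is $|1-\rho_H(u,v)|$. Fix $\delta>0$. By the Decorrelation Lemma and the K\H{o}v\'ari--S\'os--Tur\'an theorem, only $o(n^2)$ pairs of ports among the $n$ original vertices have $|\rho_H(u,v)|\ge\delta$, uniformly in $H$. Only $O(n)$ pairs give a short edge. Therefore $\E Z_{t+1}\le(1+\delta+o(1))\E Z_t$ as long as $\delta n$ half-edges are unused. It follows that $\E|W_{G_n}|\le(1+\delta+o(1))^{dn/2}C^{\delta n}$, and we let $\delta\to0$.
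\end{proof}

\section{Setup}\label{sec:setup}

Our plan is to contradict Lemma \ref{lem:small} by showing that $E_n$ grows at the rate
\[
R(x)=(d-1)|\kappa|^{1-d/2},\qquad\text{where }\kappa=1+\frac{x-1}{(d-1)^2}.
\]
On the negative axis we use the following result, in which $T_G$ is the Tutte polynomial.

\begin{lem}[Bencs and Csikv\'ari \cite{BC}]\label{lem:BC}
Let $1\le t\le d-1$, and let $G$ be a uniform random $d$-regular simple graph on $n$ vertices. Then, in probability,
\[
T_G(t,0)^{1/n}\to(d-1)\Big(\frac{(d-1)^2}{(d-1)^2-t}\Big)^{d/2-1}.
\]
\end{lem}

For $x<0$, every multigraph on $n$ vertices has $(-1)^nP_G(x)\ge0$, and $|P_G(x)|=|x|T_G(1-x,0)$ if $G$ is connected. Since $G_n$ is simple and connected with probability bounded away from zero, Lemma \ref{lem:BC} gives
\begin{equation}\label{eq:known}
\liminf_n|E_n(x)|^{1/n}\ge R(x)\qquad\text{for }-1\le x<0.
\end{equation}
To move this lower bound to a window, we need a matching upper bound on a complex domain containing both. The rest of the paper is devoted to that upper bound.

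For $A\subseteq E(G)$, let $t(A)$, $u(A)$ and $m(A)$ count the components of $(V,A)$ with no cycle, exactly one cycle, and more than one cycle. Inclusion--exclusion gives
\[
P_G(x)=\sum_A(-1)^{|A|}x^{t(A)+u(A)+m(A)}.
\]
For an integer $j\ge0$ and either choice of square root, define
\[
X=(x-d)\alpha^d+d\sqrt{x-1}\,\alpha^{d-1}\beta-\binom d2\alpha^{d-2}\gamma_0^2+\sum_{a=1}^j\sum_{r=2}^d\binom dr\alpha^{d-r}(i\gamma_a)^r.
\]
Let $\E_k$ denote expectation when $\alpha,\beta,\gamma_1,\ldots,\gamma_j$ are independent standard Gaussians and $\gamma_0^2$ is a sum of $k$ further independent squared standard Gaussians. The moments $\E_k[\gamma_0^{2r}]=k(k+2)\cdots(k+2r-2)$ define $\E_k$ on polynomials for every complex $k$. The next lemma extends the pseudoforest expansion of \cite{BC}.

\begin{lem}\label{lem:wick}
For all complex $x,k$ and integers $j\ge0$,
\[
\frac{\E_k[X^n]}{(dn-1)!!}=\E\Big[\sum_{A\subseteq E(G_n)}(-1)^{|A|}x^{t(A)}(j+k+2)^{u(A)}j^{m(A)}\Big].
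\]
\end{lem}
\begin{proof}
We may assume that $k$ is a positive integer. By Wick's formula, the left side is the expected total weight of the following structures in $G_n$. There is a subgraph of minimum degree at least two, with weight $-1$ per edge. Each of its components takes one of $j$ labels, or one of $j+k$ labels if it is a cycle. On the other vertices there is a matching, with weight $x-1$ per edge. Each remaining vertex has weight $x-d$.

Expand $x-d$ by letting the vertex be a root, with weight $x$, or point along one of its $d$ half-edges, with weight $-1$. An edge along which both ends point has weight $1$. Combining it with the matching weight gives a root edge of weight $x$. Let $A$ be the set of all edges used. Each component of $(V,A)$ consists of trees pointing towards exactly one root, root edge, directed cycle, or labeled component.

Apart from the sign $(-1)^{|A|}$, a tree on $v$ vertices therefore has total weight $vx-(v-1)x=x$. A component with one cycle has weight $j+k+2$, as its cycle is either labeled or directed. Any other component has weight $j$, as its $2$-core must be labeled.
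\end{proof}

Let $\sigma=\sqrt{x-1}/(d-1)$, so that $\kappa=1+\sigma^2$, and let $Q=\alpha^2+\beta^2+\sum_{a=0}^j\gamma_a^2$. A {\it contour} is specified by unit complex numbers $\omega,\omega_+,\omega_-$ with arguments in $(-\pi/4,\pi/4)$. It is parametrized by real numbers $\alpha>0$, $t$, $t_0>0$, $t_1,\ldots,t_j$, through
\[
\beta=\omega t-\sigma\alpha,\qquad\gamma_a=\begin{cases}\omega_+t_a&\text{if }t_a\ge0\\ \omega_-t_a&\text{if }t_a<0.\end{cases}
\]
Call $x$ {\it good} if $|x-1|<d-1$ and there are $\omega,\omega_\pm$ and $c>0$ such that, for every $j$, everywhere on the contour,
\begin{equation}\label{eq:good}
\re Q\ge c\Big(\alpha^2+t^2+\sum_at_a^2\Big)\qquad\text{and}\qquad|X|\le R(x)|Q|^{d/2}.
\end{equation}

\begin{lem}\label{lem:upper}
If $x$ is good, then $\limsup_n|E_n(x)|^{1/n}\le R(x)$.
\end{lem}
\begin{proof}
Let $f(z)=\E[\sum_A(-1)^{|A|}x^{t(A)+u(A)}z^{m(A)}]$, and let $D$ be the forward difference operator. Newton's formula gives
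\begin{equation}\label{eq:newton}
E_n(x)=f(x)=\sum_{j=0}^n\binom xjD^jf(0).
\end{equation}
Fix a small $\varepsilon>0$. We first show that the terms with $j>\varepsilon n$ are negligible.

If $m(A)=m$, then $G_n$ contains $m$ disjoint connected subgraphs, each consisting of a tree and two more edges. An ordered list of such subgraphs, with $v$ vertices in total, is determined by listing the vertices in depth-first order and recording a bounded amount of data about the half-edges of each. So there are at most $C^nn^v$ lists. Each has $v+m$ edges and appears with probability at most $C^nn^{-v-m}$. Dividing by the number of orderings, the probability that some $A$ has $m(A)=m$ is at most $C^nn^{-m}/m!$. Now the $j$-th difference of $z^m$ at $0$ counts surjections from $[m]$ to $[j]$, so it vanishes for $m<j$ and is otherwise at most $m^m$. The terms with $j>\varepsilon n$ therefore contribute at most $C^nn^{-\varepsilon n}$ to (\ref{eq:newton}).

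Next we bound $f(j)$ for integers $0\le j\le\varepsilon n$. By Lemma \ref{lem:wick}, $f(j)=\E_{x-2-j}[X^n]/(dn-1)!!$. Let $r\ge0$ be the least integer for which $k=x-2-j+2r$ has real part at least $1$. Then $k$ is bounded and $r\le j+C$. Comparing moments shows that $\E_{k-2}[h(\gamma_0^2)]=\E_k[(h-2h')(\gamma_0^2)]$ for every $k$ and every polynomial $h$. Using this $r$ times,
\begin{equation}\label{eq:shift}
f(j)=\frac1{(dn-1)!!}\sum_{s=0}^r\binom rs\frac{n!}{(n-s)!}\,\E_k\big[(d(d-1)\alpha^{d-2})^sX^{n-s}\big].
\end{equation}

Here $\E_k$ is integration against $\gamma_0^{k-1}e^{-Q/2}$ over $\gamma_0>0$ and the other real variables, with a normalizing factor of modulus at most $C^{j+1}$. The integrand is even, so we may restrict to $\alpha>0$ at the cost of a factor of two. For each fixed $\alpha$, Cauchy's theorem moves the other variables onto the contour. The resulting integral converges absolutely by (\ref{eq:good}).

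Use polar coordinates in the $j+3$ real parameters. With $2p=dn-2s+j+k+2$, the radial integral is $2^{p-1}\Gamma(p)Q^{-p}$. On the unit sphere, $|Q|$ is bounded above and below and $|X|\le R(x)|Q|^{d/2}$. The sphere has area at most $C^{j+1}(j+1)^{-j/2}$, and $|2^p\Gamma(p)|\le C^{j+1}n^{j/2-s+C}(dn-1)!!$. Substituting in (\ref{eq:shift}),
\[
|f(j)|\le C^{j+1}n^C\Big(\frac n{j+1}\Big)^{j/2}R(x)^n\le e^{O(\varepsilon\log(1/\varepsilon))n}R(x)^n.
\]
Since $|D^jf(0)|\le2^j\max_{0\le i\le j}|f(i)|$ and $|\binom xj|\le C^j$, the same bound holds for (\ref{eq:newton}). Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $U$ be a connected open set of good points which meets $[-1,0)$. If $J\subset U$ is a window on which $B<R$, then $J$ contains a chromatic root of a graph in $\cG(d,g)$.
\end{lem}
\begin{proof}
Take $x_1\in U\cap[-1,0)$ and a smoothly bounded domain $\Omega$ containing $x_1$ and $J$ whose closure lies in $U$. Let $\nu$ be the harmonic measure of $\Omega\setminus J$ at $x_1$. As $J$ is a segment or a disk, $\nu(J)>0$. The functions $u_n=\frac1n\log|E_n|-\log R$ are subharmonic on $U$ and uniformly bounded above, so $u_n(x_1)\le\int u_n\,d\nu$. By (\ref{eq:known}) and Fatou's lemma,
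\[
0\le\int\limsup_nu_n\,d\nu.
\]
The integrand is nonpositive by Lemma \ref{lem:upper}. If $J$ were root-free, it would be negative on $J$ by Lemma \ref{lem:small}, which is impossible.
\end{proof}

We finish the setup by rewriting the second inequality in (\ref{eq:good}). By homogeneity we may take $\alpha=1$. Put $b=\omega t$ and $S=\sum_a\gamma_a^2$. Let $\psi_0=1$ and $\psi_a=\psi(\gamma_a)$ for $a\ge1$, where
\[
\psi(z)=\frac{1+idz-(1+iz)^d}{\binom d2z^2}=2\int_0^1(1-t)(1+itz)^{d-2}\,dt.
\]
Then $X=-(d-1)\big(\kappa-d\sigma b+\frac d2\sum_a\gamma_a^2\psi_a\big)$ and $Q=\kappa-2\sigma b+b^2+S$, so the inequality becomes
\begin{equation}\label{eq:target}
\Big|1-\frac{d\sigma b}\kappa+\frac d{2\kappa}\sum_a\gamma_a^2\psi_a\Big|\le\Big|1+\frac{b^2-2\sigma b+S}\kappa\Big|^{d/2}.
\end{equation}

\section{An Optimization Problem}\label{sec:opt}

Inequality (\ref{eq:target}) has arbitrarily many variables. When they are real, it reduces to a problem in two variables, because $\frac d2\sum_a|\gamma_a^2\psi_a|\le H(S)$, where
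\[
H(S)=dS\int_0^1(1-t)(1+t^2S)^{d/2-1}\,dt.
\]
Write $\mu=d/(d-1)$.

\begin{lem}\label{lem:opt}
On the quadrant $y,S\ge0$, the function
\[
F(y,S)=\frac{\mu y+H(S)}{(1+y^2/(d-1)+S)^{d/2}}
\]
has maximum $\mu^{1-d/2}$, attained only at $(1,0)$. Its upper limit at infinity is strictly smaller.
\end{lem}
\begin{proof}
As $H(S)\sim S^{d/2}/(d-1)$, the upper limit at infinity is at most $1/2$, whereas $F(1,0)=\mu^{1-d/2}>e^{-1/2}$. So the maximum is attained. It is not attained at $y=0$, where $\partial_yF>0$. On the line $S=0$ the only critical point is $y=1$. It remains to exclude critical points with $y,S>0$.

Let $K=\int_0^1(1+t^2S)^{d/2-1}dt$, so that $H'(S)=dK/2$. At a critical point,
\[
\frac{\mu y+H}{1+y^2/(d-1)+S}=\frac1y=K,
\]
and hence $H-KS=K-1/K$. Put $w(t)=(1+t^2S)^{d/2-2}$. Integrating the derivatives of $t(1-t)(1+t^2S)^{d/2-1}$ and $(1-t)(1+t^2S)^{d/2-1}$ over $[0,1]$ gives
\[
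H-KS=(d-2)S\int_0^1(1-t)w\,dt,\qquad K-1=(d-2)S\int_0^1t(1-t)w\,dt.
\]
Subtracting, a critical point must satisfy
\begin{equation}\label{eq:crit}
(d-2)S\int_0^1(1-t)^2w\,dt=1-\frac1K.
\end{equation}

If $d=3$, then $w$ is decreasing, so $\int_0^1(1-t)(1-2t)w\,dt\ge w(1/2)/6>0$. The left side of (\ref{eq:crit}) then exceeds $K-1\ge1-1/K$.

If $d\ge4$, put $s=(d-2)S/2$. Since $w\ge1$, the left side is at least $2s/3$. By convexity, $K\le\int_0^1e^{st^2}dt\le(e^s+2)/3$. Thus the right side is at most $(e^s-1)/(e^s+2)$, a function which vanishes at $0$ and has derivative at most $3/8$. In both cases (\ref{eq:crit}) fails.
\end{proof}

\section{Main Theorem}\label{sec:main}

For real $x$, Lemma \ref{lem:opt} gives (\ref{eq:target}) with $\omega=\omega_\pm=1$. Equality holds at the origin, and the maximum there is degenerate, so it is not stable when $x$ leaves the real axis. Bending the contour repairs this.

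\begin{thm}\label{thm:realgood}
For $d\ge3$, every $x_0\in[0,d)$ has a complex neighborhood of good points.
\end{thm}
\begin{proof}
Let $\sigma_0$ be the value of $\sigma$ at $x_0$. Take $\omega=1$ and $\omega_\pm=e^{\pm i\theta}$, with $\theta\ge0$ small. At $\theta=0$ and $\sigma=\sigma_0$, the form $\re Q$ is positive definite, since $\sigma_0$ is either real or imaginary of modulus at most $1/2$. So the first inequality in (\ref{eq:good}) holds whenever $\theta$ and $|\sigma-\sigma_0|$ are small. To prove (\ref{eq:target}), put $S_0=\sum_at_a^2$ and $\delta=|b|+S_0$. All estimates below are uniform in $j$.

We begin near the origin. Write $\frac d2\sum_a\gamma_a^2\psi_a=\frac d2S+T$, where
\[
T=\frac{d(d-2)}6\sum_{a\ge1}\Big(i\gamma_a^3-\frac{d-3}4\gamma_a^4\Big)+O(\delta^{5/2}).
\]
In particular $T=O(\delta^{3/2})$. The logarithm of the ratio of the left side of (\ref{eq:target}) to the right side is
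\begin{equation}\label{eq:local}
\re\frac T\kappa-\frac d2\re\Big(\frac{b^2}\kappa+\frac{d-2}{4\kappa^2}(S-2\sigma b)^2\Big)+O(\delta^{5/2}).
\end{equation}
At $\theta=0$ and $\sigma=\sigma_0$, the real part of the bracket is a positive definite form in $(b,S)$. This is clear if $\sigma_0$ is real. If $\sigma_0$ is imaginary, the form is diagonal and the coefficient of $b^2$ is $(1-(d-1)|\sigma_0|^2)/\kappa^2>0$. In general $S=(1+O(\theta))S_0$, so this real part is at least a fixed positive multiple of $\delta^2$ when $\theta$ and $|\sigma-\sigma_0|$ are small.

If also $|\arg\kappa|\le\theta$, then $\re(i\gamma_a^3/\kappa)\le0$, because $i\gamma_a^3$ has argument $\pm(\pi/2+3\theta)$. Moreover $\re(\gamma_a^4/\kappa)\ge0$. Hence there is a $\delta_0>0$, independent of $\theta$ and $\sigma$, such that (\ref{eq:local}) is nonpositive for $\delta\le\delta_0$.

Now let $\delta\ge\delta_0$, and first take $\theta=0$ and $\sigma=\sigma_0$. Since $0\le x_0<d$, we have $0<\kappa\le\mu$ and $d|\sigma|^2\le\kappa$, and the last inequality is strict if $\sigma$ is real. Define $S_1=\mu S/\kappa$, and define $y\ge0$ by
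\[
y^2=1+\frac d\kappa(b^2-2b\re\sigma)=\Big|1-\frac{d\sigma b}\kappa\Big|^2+\frac{db^2}\kappa\Big(1-\frac{d|\sigma|^2}\kappa\Big).
\]
Then $\re(Q/\kappa)=(1+y^2/(d-1)+S_1)/\mu$. As $H(S)/S$ is increasing, $H(S)/\kappa\le H(S_1)/\mu$. By Lemma \ref{lem:opt}, the ratio of the two sides of (\ref{eq:target}) is at most
\[
\frac{|1-d\sigma b/\kappa|+H(S)/\kappa}{(\re(Q/\kappa))^{d/2}}\le\mu^{d/2-1}F(y,S_1)\le1.
\]
Equality throughout forces $S=0$ and $|1-d\sigma b/\kappa|=y=1$, and hence $b=0$. The first expression is a continuous function of $(b,S)$ alone, with upper limit less than $1$ at infinity. So it is at most $1-\eta$ for $\delta\ge\delta_0$, where $\eta>0$ does not depend on $j$.

To perturb this bound, scale the parameters to lie on the unit sphere, where $|Q|$ is bounded below. Every monomial of $X$ or $Q$ that involves $\gamma_a$ is divisible by $\gamma_a^2$ and involves no other $\gamma_{a'}$. Thus changing $\theta$ and $\sigma$ changes $X$ and $Q$ by $O(\theta+|\sigma-\sigma_0|)$, uniformly in $j$. Choose $\theta>0$ small in terms of $\eta$. Then (\ref{eq:target}) holds on the whole contour for all $\sigma$ close enough to $\sigma_0$. The corresponding values of $x$ form a neighborhood of $x_0$.
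\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d=\Delta$. By Theorem \ref{thm:realgood}, there is a connected open set $U$ of good points containing $[0,d)$, and it meets $[-1,0)$. On $[2,d]$, the function $B$ is strictly increasing, $R$ is strictly decreasing, and
\[
B(d)=R(d)=d(1-1/d)^{d/2}.
\]
So $B<R$ on $(2,d)$. Every open subinterval of $(2,d)$ contains a window, and hence contains a chromatic root of a graph in $\cG(\Delta,g)$ by Lemma \ref{lem:criterion}.
\end{proof}

\section{Complex Roots}\label{sec:complex}

When $d$ is large, $\kappa$ is close to $1$, and we can verify (\ref{eq:target}) directly far from the real axis. All constants in this section are absolute.

\begin{lem}\label{lem:complexgood}
If $d$ is sufficiently large, then every $x$ with $|x-1|<d-35$ is good.
\end{lem}
\begin{proof}
Let $\phi=|\arg\kappa|$, so that $\phi\le2/d$. Take $\omega=\sqrt{\kappa/|\kappa|}$. Take $(\omega_+,\omega_-)=(\omega,1)$ if $\im\kappa\ge0$, and $(1,\omega)$ otherwise. Then $\im\gamma_a\ge0$ for all $a$. The first inequality in (\ref{eq:good}) holds because $\sigma$ and $\phi$ are small. Define
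\[
s=\sigma\sqrt{d/\kappa},\qquad y=b\sqrt{d/\kappa},\qquad u_a=\frac{d\gamma_a^2}{2\kappa},\qquad u=\sum_a|u_a|,\qquad v=\sum_a\re u_a.
\]
Here $y$ is real and $|\arg u_a|\in\{0,\phi\}$, so $u\le2v$. Also
\[
|s|^2\le\frac{d(d-35)}{(d-1)(d-2)}\le1-\frac{32}d.
\]
Let $L=y^2-2y\re s+2v$, and note that $L\ge2v-1$. Since $\re(Q/\kappa)=1+L/d$, it suffices to prove
\begin{equation}\label{eq:complex}
\Big|1-sy+\sum_au_a\psi_a\Big|\le(1+L/d)^{d/2}.
\end{equation}
By Taylor's theorem, the right side is at least $1+L/2+L^2/20$.

For $\im z\ge0$, considering $d|z|\le1$ and $d|z|\ge1$ separately gives
\[
|(1+iz)^d-1-idz|\le3d^2|z|^2+(1+|z|^2)^{d/2}-1.
\]
Also $1+L/d\ge(1-2/d)(1+\sum_a|\gamma_a|^2)$. The left side of (\ref{eq:complex}) is therefore at most
\[
\sqrt{1+L}+7u+\frac2d\Big(1+\sum_a|\gamma_a|^2\Big)^{d/2}\le\sqrt{1+L}+7(1+L)+\frac6d(1+L/d)^{d/2}.
\]
This proves (\ref{eq:complex}) when $L$ exceeds an absolute constant. We may now assume that $L=O(1)$, so $d|\gamma_a|^2=O(1)$ for all $a$.

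We claim that
\begin{equation}\label{eq:segment}
|\psi_a|\le1\qquad\text{and}\qquad\re(u_a\psi_a)\le\re u_a.
\end{equation}
This is trivial for $a=0$. Otherwise let $\zeta=d\gamma_a$. As $d\to\infty$, $\psi(\zeta/d)$ converges locally uniformly to $2\int_0^1(1-t)e^{it\zeta}dt$, which has modulus less than $1$ for real $\zeta\ne0$. For large $|\zeta|$ we have $\psi_a=O(1/|\zeta|)$, because $|1+i\gamma_a|^d=O(1)$. So for any fixed $\zeta_0>0$ and large $d$, we have $|\psi_a|\le\cos\phi$ whenever $|\zeta|\ge\zeta_0$, which gives (\ref{eq:segment}).

For $|\zeta|\le\zeta_0$, we have $\log\psi_a=ic_1\zeta-c_2\zeta^2+O(|\zeta|^3)$, with real coefficients $c_1\to1/3$ and $c_2\to1/36$. If $\zeta_0$ is small, this gives $|\psi_a|\le1$, which settles the case $u_a\ge0$. In the remaining case $\zeta$ is real, with sign opposite to that of $\arg\kappa$. Then $\arg\psi_a$ is small and has the same sign as $\arg u_a=-\arg\kappa$, and (\ref{eq:segment}) follows again.

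Choose $\theta\in[-\pi,\pi]$ so that multiplication by $e^{i\theta}$ makes the expression inside the modulus in (\ref{eq:complex}) nonnegative. By (\ref{eq:segment}),
\[
\re(e^{i\theta}u_a\psi_a)\le|u_a|\cos\big(\max(|\arg u_a|-|\theta|,0)\big)\le\re u_a+|u_a|\phi|\theta|.
\]
Let $\eta=|1-sy-e^{-i\theta}|$. Expanding the square gives
\[
\re\big(e^{i\theta}(1-sy)\big)+v=1+\frac L2-\frac{\eta^2}2-\frac{(1-|s|^2)y^2}2.
\]
Finally, $|\theta|\le2(\eta+|y|)$ and $u\le|L|+2|y|$, so
\[
u\phi|\theta|\le\frac{16}d(L^2+\eta^2+y^2)\le\frac{L^2}{20}+\frac{\eta^2}2+\frac{(1-|s|^2)y^2}2.
\]
Together these bound the left side of (\ref{eq:complex}) by $1+L/2+L^2/20$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We may assume $g\ge3$. Let $x$ be a non-real point of the region, and take $d=\lceil|x-1|\rceil+36$. If $C$ is large, then $d\le\Delta$ and $d$ is large enough for Lemma \ref{lem:complexgood}. Write $x-1=(d-1)e^{-h+i\theta}$, where $h>0$ and $h=O(1/d)$. From the definitions of $B$ and $R$ and the mean value theorem,
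\[
\log\frac{B(x)}{R(x)}=-h+\Big(\frac d2-1\Big)\log\left|\frac{d-1+e^{-h+i\theta}}{d-1+e^{h+i\theta}}\right|=-h\big(1+\cos\theta+O(1/d)\big).
\]
The condition $|x|+\re x>C$ gives $1+\cos\theta\ge(C-2)/d$, so $B(x)<R(x)$ if $C$ is large. Lemma \ref{lem:criterion}, with $U=\{z:|z-1|<d-35\}$, now shows that every small disk about $x$ contains a chromatic root of a graph in $\cG(d,g)\subseteq\cG(\Delta,g)$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:main} is the lower half of a conjectured characterization. We have not proved the upper half, which is the real case of Sokal's conjecture.

\begin{conjecture}[Sokal]
If $G$ has maximum degree $\Delta$, then $P_G(x)>0$ for all real $x>\Delta$.
\end{conjecture}

Our result shows that a proof would have to be tight for locally tree-like graphs as well as for cliques. There is a further obstacle to the complex form of the conjecture: Bencs, Huijben and Regts \cite{BHR} showed that it fails if a single vertex is allowed to have large degree.

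The functions $B$ and $R$ agree on the whole circle $|x-1|=d-1$. This suggests that the roots we find near $d$ reflect the behavior of typical regular graphs, although our argument does not show it.

\begin{conjecture}
Fix $d\ge3$ and $\varepsilon>0$. With high probability, a random $d$-regular graph on $n$ vertices has all but $\varepsilon n$ of its chromatic roots within $\varepsilon$ of the circle $|x-1|=d-1$.
\end{conjecture}

Finally, it would be interesting to have explicit graphs in Theorem \ref{thm:main}, and to know whether odd cycles are needed at all.

\begin{ques}
Are the real chromatic roots of bipartite graphs of maximum degree $\Delta$ dense in $[2,\Delta]$?
\end{ques}

\end{document}
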